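\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\nullity}{nullity}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Low index Allen--Cahn solutions via an ODE]
{Rigidity of low index Allen--Cahn solutions on $\bS^3$ \\
via an ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hiesmayr's theorem that, for small $\eps$, a
non-constant solution of the Allen--Cahn equation on the three-sphere with
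bounded energy and Morse index at most five is symmetric around an equator or a
Clifford torus. The known nullity bound makes the solution a function of one
variable, and a Wronskian identity shows that this function is odd. No Frankel
theorem for the Allen--Cahn equation is needed, and the two surfaces are treated
together.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Urbano~\cite{Urb90}, a closed embedded minimal surface in the
round $\bS^3$ whose Morse index does not exceed five is an equator or a Clifford
torus. Hiesmayr~\cite{Hie20} found the counterpart of this statement for phase
transitions. The purpose of this note is to simplify his proof.

The phase transitions in question are the critical points of the energy
$E_\eps(u) = \int_{\bS^3} \frac{\eps}{2}\abs{\nabla u}^2 + \eps^{-1}W(u)$, that is,
the solutions of
\begin{equation}\label{eq:ac}
	\eps^2 \Delta u = W'(u).
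\end{equation}
Here $\eps>0$ and $W$ is a double-well potential such as $\frac14(1-u^2)^2$.
Their relation to minimal surfaces is well understood when the energy and the
index stay bounded as $\eps \to 0$. The energy concentrates on a stationary
varifold, by Hutchinson--Tonegawa~\cite{HT00}, whose support is smooth by
Tonegawa--Wickramasekera~\cite{TW12} and Guaraco~\cite{Gua18}.
Hiesmayr~\cite{Hie18} and Gaspar~\cite{Gas20} bounded the index of the limit.
Chodosh--Mantoulidis~\cite{CM20} showed that its multiplicity is one, and that
the sum of index and nullity is upper semicontinuous.

These results describe the limit, and leave open the shape of the solutions at
positive $\eps$. Caju--Gaspar--Guaraco--Matthiesen~\cite{CGGM20} determined the
non-constant solutions of least energy, and noted that a theorem like Urbano's
was missing. To state it, let $\Sigma$ be an equator or a Clifford torus. We call
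a solution \emph{symmetric around $\Sigma$} if it is an odd, strictly monotone
function of the signed distance to $\Sigma$. Its nodal set is then exactly
$\Sigma$. It is invariant under the isometries that preserve each side of
$\Sigma$, and changes sign under those that exchange the sides.

\begin{thm}[Hiesmayr]\label{thm:main}
For every $C>1$ there is $\eps_0>0$ with the following property. Let
$0<\eps<\eps_0$, and let $u$ be a non-constant solution of~\eqref{eq:ac} on
$\bS^3$ with $E_\eps(u)\leq C$ and $\indx u\leq 5$. Then the nodal set of $u$ is
an equator or a Clifford torus, and $u$ is symmetric around it. Two such
solutions with the same $\eps$ and the same nodal set agree up to sign.
\end{thm}

(The constants $\pm1$ have no zeros and are tacitly excluded in~\cite{Hie20}.
The constant $0$ violates the energy bound for small $\eps$.) The proof is
completed in Section~\ref{sec:symmetry}.

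We know of no proof other than the original one; the recent
paper~\cite{Che26}, for instance, quotes it. From~\cite{Hie20} we keep the
background results just listed, and the idea of finding symmetries by comparing
the nullity with the number of Killing fields (see also~\cite{CG19}). There the
stabiliser of $u$ is identified using a theorem of
Montgomery--Zippin~\cite{MZ42}, and the connectedness of the nodal set is taken
from~\cite{CM20}. A model solution is constructed using the theorem of
Brezis--Oswald~\cite{BO86}. The two nodal sets are then made to meet by the main
tool of that paper, a Frankel theorem proved with the parabolic Allen--Cahn
flow.

All four steps can be dispensed with. Any connected closed subgroup of $SO(4)$ of
dimension two or more already reduces~\eqref{eq:ac} to an ordinary differential
equation. We show directly that this equation has at most one solution with a
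single transition layer (Proposition~\ref{prop:unique}). The reflection of such a
solution is another one, so the solution is odd. As a by-product, we do not need
$W'(s)/s$ to be monotone on $(0,1)$, as the use of~\cite{BO86} requires. When it
is monotone, \cite{BO86} identifies our symmetric solutions with those
of~\cite{Hie20}.

Proposition~\ref{prop:unique} is an elementary one-dimensional relative of the
uniqueness theorem of Guaraco--Marques--Neves~\cite{GMN19} near non-degenerate
minimal hypersurfaces. Normalising a difference of solutions and pairing it with
the derivative of the heteroclinic is a standard device in singular perturbation
theory. Comparison arguments that locate the nodal set on rotationally symmetric
spheres appear in~\cite[Sec.~7]{CGGM20} and~\cite{CG24}, where they rest
on~\cite{BO86} and on the Frankel theorem respectively.

\section{Preliminary results}

Throughout, $W \geq 0$ is smooth and even, $W(\pm1)=0$, and the only critical
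points of $W$ are $-1,0,1$, all non-degenerate. Thus $W'<0$ on $(0,1)$ and $W'>0$
on $(1,\infty)$. A non-constant solution of~\eqref{eq:ac} has $\abs{u}<1$ by the
maximum principle, and has a zero because $\int_{\bS^3}W'(u)=0$.

Let $\bH\colon\bR\to(-1,1)$ be the heteroclinic, defined by
$\bH'=\sqrt{2W(\bH)}$ and $\bH(0)=0$. It is odd and increasing, tends to $\pm1$
at $\pm\infty$, and solves $\bH''=W'(\bH)$. Its energy is
$\sigma=\int_\bR \frac12\bH'^2+W(\bH)=\int_\bR\bH'^2$.

\subsection{Index and nullity in the limit}\label{sec:limit}

The index and nullity of a solution $u$ are the number of negative eigenvalues
and the dimension of the kernel of $-\Delta+\eps^{-2}W''(u)$. Call a sequence
$(u_j)$ \emph{admissible} if $u_j$ is a non-constant solution of~\eqref{eq:ac}
with parameter $\eps_j\to0$, and $E_{\eps_j}(u_j)\leq C$ and $\indx u_j\leq5$ for
all $j$. To $u_j$ is associated the varifold with weight
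$\sigma^{-1}\eps_j\abs{\nabla u_j}^2\calH^3$ and planes $(\nabla u_j)^\perp$.

We use the following published results without proof. They hold along a
subsequence of any admissible sequence.
\begin{enumerate}[label=(\alph*)]
\item\label{it:conv} The varifolds converge to a stationary integral varifold
supported on a smooth, closed, embedded minimal surface $\Sigma$. Moreover
$\sigma^{-1}E_{\eps_j}(u_j)$ converges to its mass, and $\abs{u_j}\to1$ locally
uniformly away from $\Sigma$~\cite{HT00,TW12,Gua18}.
\item\label{it:mult} As $\bS^3$ has positive Ricci curvature, the limit has
multiplicity one~\cite[Thm.~4.1]{CM20}. Hence
$E_{\eps_j}(u_j)\to\sigma\calH^2(\Sigma)$.
\item\label{it:ind} For large $j$, $\indx\Sigma\leq\indx u_j$~\cite{Hie18,Gas20}.
\item\label{it:nul} For large $j$,
$\indx u_j+\nullity u_j\leq\indx\Sigma+\nullity\Sigma$~\cite[Thm.~5.11]{CM20}.
\end{enumerate}

The surface $\Sigma$ is non-empty because the $u_j$ have zeros, and connected like
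every closed minimal surface in $\bS^3$~\cite{Fra66}. By~\ref{it:ind} and
Urbano's theorem it is an equator or a Clifford torus. Their Jacobi operators
$\Delta+2$ and $\Delta+4$ have nullity three and four respectively.
Subtracting~\ref{it:ind} from~\ref{it:nul} therefore gives
\begin{equation}\label{eq:nullity}
	\nullity u_j\leq4\quad\text{for large $j$.}
\end{equation}

\subsection{Invariant solutions}

Let $G_1=SO(3)$ and $G_2=SO(2)\times SO(2)$ act on $\bR^3\times\bR$ and
$\bR^2\times\bR^2$ respectively. For $k\in\{1,2\}$ put $\ell=\pi/(2k)$, and define
$t\colon\bS^3\to[-\ell,\ell]$ by
\[
	\sin t=x_4\quad(k=1),\qquad
	\sin 2t=x_3^2+x_4^2-x_1^2-x_2^2\quad(k=2).
\]
Then $t$ is the signed distance to $\Sigma_k=\{t=0\}$, which is an equator if
$k=1$ and a Clifford torus if $k=2$. The level sets of $t$ are the orbits of
$G_k$. They have area $m(t)\calH^2(\Sigma_k)$ and mean curvature $h(t)$, where
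\[
	m(t)=\cos^{2/k}(kt),\qquad h(t)=-\frac{m'(t)}{m(t)}=2\tan(kt).
\]
Note that $m$ is even, $m(0)=1$, $m(\pm\ell)=0$, and $h$ is increasing.

A $G_k$-invariant solution has the form $u=U(t)$. We call $U$ its \emph{profile}.
It is the restriction of $u$ to a geodesic normal to $\Sigma_k$, so it is smooth
on the closed interval $[-\ell,\ell]$. We have
\begin{equation}\label{eq:profile}
	\eps^2(mU')'=mW'(U).
\end{equation}
Given $c\in(-\ell,\ell)$, the rescaled function $a(s)=U(c+\eps s)$ satisfies
\begin{gather}
	a''=\eps h(c+\eps s)\,a'+W'(a), \label{eq:rescaled}\\
	E_\eps(u)=\calH^2(\Sigma_k)\int\bigl(\tfrac12a'^2+W(a)\bigr)\,m(c+\eps s)\dd s.
	\label{eq:energy}
\end{gather}

We say that a sequence of profiles $U_j$, with parameters $\eps_j\to0$, is a
\emph{single layer} if each $U_j$ is strictly increasing and has a zero $c_j$,
with
\[
	c_j\to0\quad\text{and}\quad
	U_j(c_j+\eps_j\,\cdot\,)\to\bH\ \text{ in }C^1_{\mathrm{loc}}(\bR).
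\]
Write $U^*(t)=-U(-t)$. Since $m$ and $W$ are even and $\bH$ is odd, $(U_j^*)$ is
a single layer whenever $(U_j)$ is.

\subsection{Multiplicity one and single layers}

\begin{lem}\label{lem:layer}
Let $(u_j)$ be an admissible sequence of $G_k$-invariant solutions. After passing
to a subsequence and changing signs, their profiles form a single layer.
\end{lem}

\begin{proof}
Pass to a subsequence as in Section~\ref{sec:limit}. The limit $\Sigma$ is a
connected $G_k$-invariant surface, hence an orbit. It is minimal, so
$\Sigma=\Sigma_k$.

Let $c_j$ be any zero of $U_j$. By~\ref{it:conv}, $c_j\to0$. The functions
$U_j(c_j+\eps_j\,\cdot\,)$ are bounded and solve~\eqref{eq:rescaled}, so a
subsequence converges in $C^2_{\mathrm{loc}}(\bR)$ to a solution of $Y''=W'(Y)$
with $Y(0)=0$. By~\eqref{eq:energy} and Fatou's lemma, $Y$ has finite energy. The
constant $\frac12Y'^2-W(Y)$ is thus integrable over $\bR$, and so is zero. Hence
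$Y=\pm\bH$, and we change signs so that $Y=\bH$.

Suppose that infinitely many $U_j$ have a second zero $d_j$. Then
$\abs{d_j-c_j}/\eps_j\to\infty$, because $\bH$ has only one zero and it is
simple. The argument above applies at $d_j$ too. For each $R>0$, the intervals of
radius $R\eps_j$ around $c_j$ and $d_j$ are eventually disjoint,
and~\eqref{eq:energy} gives
\[
	\limsup_{j\to\infty}E_{\eps_j}(u_j)\geq2\calH^2(\Sigma_k)\int_{-R}^R\bH'^2.
\]
For large $R$ this contradicts~\ref{it:mult}.

So, for large $j$, $U_j$ is negative to the left of $c_j$ and positive to the
right. By~\eqref{eq:profile}, $mU_j'$ increases strictly on $[-\ell,c_j]$ and
decreases strictly on $[c_j,\ell]$. It vanishes at $\pm\ell$, so $U_j'>0$ on
$(-\ell,\ell)$.
\end{proof}

\section{A uniqueness result for single layers}

We compare two layers after translating their zeros to the origin. On one side of
the origin their difference is forced to grow, and once it reaches the region
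where $W$ is convex it cannot stop growing.

\begin{prop}\label{prop:unique}
Let $(U_j)$ and $(V_j)$ be single layers with the same $k$ and the same
parameters $\eps_j$. Then $U_j=V_j$ for large $j$.
\end{prop}

\begin{proof}
Otherwise pass to a subsequence along which $U_j\neq V_j$, and drop $j$ from the
notation. Let $c,d$ be the zeros of $U,V$, labelled so that $c\geq d$, and put
\[
	a(s)=U(c+\eps s),\qquad b(s)=V(d+\eps s),\qquad w=a-b.
\]
Replacing $(U,V)$ by $(V^*,U^*)$ preserves the order of the zeros and turns
$w(s)$ into $w(-s)$. We may therefore assume that $w'(0)\geq0$. Then
\[
	\delta=w'(0)+\eps(c-d)>0,
\]
since otherwise $U$ and $V$ would have the same Cauchy data at $c=d$. Along a
subsequence, $\eps(c-d)/\delta\to\mu\in[0,1]$.

Let $s_*=(\ell-c)/\eps$ and $\rho(s)=m(c+\eps s)$. The function $w$ is smooth on
$[0,s_*]$, and $w(0)=0$. Subtracting the equations~\eqref{eq:rescaled} for $a$
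and $b$ gives
\begin{equation}\label{eq:difference}
	\rho^{-1}(\rho w')'=w''-\eps h(c+\eps s)\,w'=qw+f\quad\text{on }[0,s_*),
\end{equation}
where
\[
	q=\int_0^1W''(b+\theta w)\dd\theta,\qquad
	f=\eps\bigl(h(c+\eps s)-h(d+\eps s)\bigr)b'\geq0.
\]

Locally uniformly $q\to W''(\bH)$ and, by the mean value theorem,
$f/\delta\to\mu h'(0)\bH'=2k\mu\bH'$. By continuous dependence for linear
equations, $w/\delta$ converges in $C^1_{\mathrm{loc}}([0,\infty))$ to the
solution of
\[
	z''=W''(\bH)z+2k\mu\bH',\qquad z(0)=0,\quad z'(0)=1-\mu.
\]
As $\bH'''=W''(\bH)\bH'$, the Wronskian of $z$ and $\bH'$ is
\[
	\omega(s):=z'\bH'-z\bH''=(1-\mu)\bH'(0)+2k\mu\int_0^s\bH'^2.
\]
It is non-decreasing, and positive for $s>0$. From $(z/\bH')'=\omega/\bH'^2$ we
get $z>0$ on $(0,\infty)$. Moreover $z'(R)>0$ for some arbitrarily large $R$.
Indeed, if $z'\leq0$ on $[s_0,\infty)$ with $s_0>0$, then
$0<\omega(s_0)\leq\omega(s)\leq z(s_0)\abs{\bH''(s)}\to0$ as $s\to\infty$.

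Choose $\beta<1$ with $W''>0$ on $[\beta,1]$, and then $R>0$ with $z'(R)>0$ and
$\bH(R)>\beta$. For large $j$ we have $R<s_*$ and
\[
	w(R)>0,\qquad w'(R)>0,\qquad a(R),\,b(R)>\beta.
\]
As $a$ and $b$ are increasing, $q>0$ on $[R,s_*]$. By~\eqref{eq:difference},
$\rho w'$ is therefore non-decreasing beyond $R$ for as long as $w$ is positive,
and this in turn keeps $w$ positive. Hence $\rho w'\geq\rho(R)w'(R)>0$ on all of
$[R,s_*]$. This is impossible, because $\rho(s_*)=m(\ell)=0$.
\end{proof}

\section{Symmetry of solutions}\label{sec:symmetry}

\subsection{Stabilisers}

\begin{lem}\label{lem:group}
Let $u$ be a non-constant solution of~\eqref{eq:ac} with $\nullity u\leq4$. After
a rotation, $u$ is invariant under $G_1$ or $G_2$.
\end{lem}

\begin{proof}
Differentiating~\eqref{eq:ac} along a Killing field $\xi$ shows that
$\langle\xi,\nabla u\rangle$ lies in the kernel of $-\Delta+\eps^{-2}W''(u)$. The
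Killing fields form a space of dimension six, so those with
$\langle\xi,\nabla u\rangle=0$ form a space of dimension at least two. The
identity component $K$ of the stabiliser of $u$ in $SO(4)$ is thus a compact
connected Lie group with $\dim K\geq2$.

If $K$ has rank two, it contains a maximal torus of $SO(4)$, which is conjugate
to $G_2$. If it has rank one, it is isomorphic to $SU(2)$ or $SO(3)$, and makes
$\bR^4$ a non-trivial real representation of $SU(2)$. There are two of these. One
is multiplication by unit quaternions, which is transitive on $\bS^3$ and would
make $u$ constant. The other is $\bR^3\oplus\bR$, for which $K$ is conjugate to
$G_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the first assertion fails. Then there is an admissible sequence
$(u_j)$, none of whose members is symmetric around an equator or a Clifford
torus. By~\eqref{eq:nullity} and Lemma~\ref{lem:group} we may pass to a
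subsequence and rotate each $u_j$, so that all are invariant under the same group
$G_k$. The rotated sequence is still admissible. By Lemma~\ref{lem:layer} we may
assume that its profiles $(U_j)$ form a single layer. So do the $(U_j^*)$, and
Proposition~\ref{prop:unique} gives $U_j=U_j^*$ for large $j$. Thus $U_j$ is odd
and strictly increasing, and $u_j$ is symmetric around $\Sigma_k$. This is a
contradiction.

If the last assertion failed, then after rotations there would be two admissible
sequences $u_j\neq\pm v_j$ with the same parameters, both symmetric around one
$\Sigma_k$. By Lemma~\ref{lem:layer}, along a common subsequence and up to signs,
their profiles would form single layers. This contradicts
Proposition~\ref{prop:unique}. \qed

\end{document}
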